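\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Walt}{W_{\mathrm{alt}}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\dalt}{dalt}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Algebraic concordance and the Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Kang and Kim bounded the Turaev genus of a knot from below by differences of smooth concordance invariants. We strengthen their inequality using an invariant of the algebraic concordance class, read off from negative real roots of the Alexander polynomial. The resulting bound is optimal: we determine the least Turaev genus of a knot with any prescribed algebraic concordance class and $s$-invariant. It follows that an algebraic concordance class containing one quasi-alternating knot contains an alternating knot, and infinitely many quasi-alternating knots of each Turaev genus.
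\end{abstract}
\maketitle

\section{Introduction}

A knot is alternating if it has a diagram in which overcrossings and undercrossings are met in turn. Turaev \cite{Tur87} associated to an arbitrary diagram a closed surface on which the knot does alternate. The least genus of such a surface is the \emph{Turaev genus} $g_T(K)$, and it vanishes exactly when $K$ is alternating.

Since $g_T$ is a minimum over all diagrams, the difficulty in computing it lies in finding lower bounds. These have come from homological width \cite{CKS07,Low08}, from spanning surfaces (see \cite{KPSR26}), and from concordance. Extending a theorem of Dasbach and Lowrance \cite{DL11}, Jung, Kang and Kim \cite[Theorem 1]{JKK20} proved that
\begin{equation}\label{jkk}
\tfrac12|\mu(K)-\nu(K)|\le g_T(K)
\end{equation}
for all $\mu,\nu$ in a class $\mathcal{DL}$ of invariants. Their examples are $-\sigma$, the negative of the signature, and slice-torus invariants such as $s$, $2\tau$ and the $\mathfrak{sl}_n$ invariants. (We normalize slice-torus invariants to equal $2$ on the positive trefoil.) Only $\sigma$ among these is invariant under topological concordance.

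In this paper we find the best lower bound that the classical concordance invariants can give, alone or together with $s$. If $V$ is a Seifert matrix of $K$, let $\eta_t(K)$ be the nullity of $V-tV^T$. Let $\Delta^\circ_K$ be the greatest common divisor of the Alexander polynomials of all knots algebraically concordant to $K$. This is the Alexander polynomial of the anisotropic part of $V$; see Lemma \ref{reduced}. Put
\[
\beta(K)=\text{the largest multiplicity of a negative real root of }\Delta^\circ_K,
\]
with $\beta(K)=0$ if there is no such root.

\begin{thm}\label{bound}
For every knot $K$ and every real $t<0$ we have $\eta_t(K)\le g_T(K)$. Consequently, for all $\mu,\nu\in\mathcal{DL}$,
\[
\max\bigl\{\beta(K),\ \tfrac12|\mu(K)-\nu(K)|\bigr\}\le g_T(K).
\]
\end{thm}

Our main result is a converse. Write $\alt$ for the alternation number and $\dalt$ for the dealternating number.

\begin{thm}\label{optimal}
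For every knot $K$ and every integer $j$ there is a knot $K'$, algebraically concordant to $K$, such that $\nu(K')+\sigma(K')=2j$ for all slice-torus invariants $\nu$, and
\[
g_T(K')=\alt(K')=\dalt(K')=\max\{\beta(K),|j|\}.
\]
\end{thm}

Thus $\max\{\beta,\frac12|s+\sigma|\}$ is the largest lower bound for $g_T$ that is determined by $s$ and the algebraic concordance class. When $j=0$, all the examples of $\mathcal{DL}$ invariants named above agree on $K'$, while Theorem \ref{bound} is sharp. We also obtain \eqref{jkk} for pairs outside $\mathcal{DL}$.

\begin{cor}\label{consequences}
\begin{enumerate}
\item The least Turaev genus of a knot algebraically concordant to $K$ is $\beta(K)$. In particular, $K$ is algebraically concordant to an alternating knot if and only if $\Delta_K^\circ$ has no negative real root.
\item Let $\mu,\nu$ be real-valued knot invariants that are determined by $s$ and the algebraic concordance class and that agree on alternating knots. Suppose that changing a negative crossing to a positive one increases each of them by an amount in $[0,2]$. Then \eqref{jkk} holds for $\mu$ and $\nu$.
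\end{enumerate}
\end{cor}

For example, let $\omega$ be an algebraic number on the unit circle with a negative real Galois conjugate. Part (2) applies to the negatives of the two one-sided limits of the Levine--Tristram signature at $\omega$. Hence the signature jumps by at most $2g_T(K)$ at $\omega$.

Jung, Kang and Kim used \eqref{jkk} to find quasi-alternating knots of every Turaev genus \cite[Theorem 2]{JKK20}. We determine exactly which algebraic concordance classes contain such knots.

\begin{thm}\label{qa}
If $\beta(K)>0$, then no quasi-alternating knot is algebraically concordant to $K$. If $\beta(K)=0$, then for each $g\ge0$ there are infinitely many pairwise non-concordant quasi-alternating knots of Turaev genus $g$ that are algebraically concordant to $K$. They can be chosen to minimize $g_T$ in their smooth concordance classes.
\end{thm}

One cannot replace algebraic by topological concordance in Corollary \ref{consequences}(1). In fact the first assertion of Theorem \ref{bound} gives bounds on topological concordance classes that go beyond $\beta$.

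\begin{thm}\label{top}
For each $g$ there is an algebraically slice knot $K$ such that every knot topologically concordant to $K$ has Turaev genus at least $g$.
\end{thm}

\begin{rem}
By theorems of Crowell and Murasugi, the Alexander polynomial of an alternating knot has no negative root. Friedl, Livingston and Zentner \cite[Section 2]{FLZ17} combined this with Galois conjugation to bound the cobordism distance to alternating knots by signature jumps. So the necessity of the condition in Corollary \ref{consequences}(1) is essentially their observation, and their examples show that $\beta$ is unbounded. Earlier, Kawauchi \cite{Kaw10} bounded $\alt$ by means of Alexander invariants. What we add is the bound for $g_T$ and the converse.
\end{rem}

We close the introduction with an outline. Theorem \ref{bound} comes from deforming Alexander's matrix by a variable that records the $\delta$-grading of Kauffman states. For Theorem \ref{optimal} we split the Witt class of $K$ into pieces, each given by a single polynomial, so that at most $\beta(K)$ of these polynomials have negative roots. Every piece is realized by a knot with $\dalt\le1$. The main task is to realize a piece without negative roots by an \emph{alternating} knot. We do this with a sum of tangles of both signs, which becomes alternating once it contains as many full twists as other summands. The number of summands is controlled by a spectral radius estimate.

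\section{Preliminaries}

We collect what we need about diagrams, Seifert forms and tangles. The positive trefoil has signature $-2$, and Alexander polynomials are symmetric with value $1$ at $t=1$.

\subsection{Diagrams and the Turaev genus}

Let $D$ be a knot diagram with $c$ crossings, whose all-$A$ and all-$B$ states have $s_A$ and $s_B$ circles. Its Turaev surface has genus $g_T(D)=\frac12(c+2-s_A-s_B)$. The number $\dalt(K)$ is the least number of crossing changes turning a diagram of $K$ into an alternating diagram, and $\alt(K)$ is the Gordian distance from $K$ to the set of alternating knots. Both $g_T$ and $\dalt$ are subadditive under connected sum, and by \cite{AK10,Abe09}
\begin{equation}\label{distances}
g_T\le\dalt,\qquad \tfrac12|s+\sigma|\le\alt\le\dalt .
\end{equation}

Discard two adjacent regions of $D$. A \emph{Kauffman state} $x$ selects a corner at each crossing, one in each remaining region. It has integer Alexander and Maslov gradings $a(x)$ and $m(x)$. We use the following facts.
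\begin{itemize}
\item Alexander's $c\times c$ matrix $M(t)$ presents the Alexander module. Each corner carries a label $\pm1$ or $\pm t$, and the entry for a crossing and a region is the sum of the labels of their common corners. The terms in the expansion of $\det M(t)$ correspond to the states. Up to a common factor $\pm t^k$, the term of $x$ is $(-1)^{m(x)}t^{a(x)}$ \cite{Kau83,OS03}.
\item The grading $\delta(x)=a(x)-m(x)$ is a sum of contributions in $\frac12\Z$ of the corners of $x$ \cite{OS03}, and $\max\delta-\min\delta=g_T(D)$; see \cite{Low08} and \cite[Corollary 4.2]{DL11}.
\end{itemize}

A diagram is \emph{homogeneous} if in each block $B$ of its signed Seifert graph all edges have the same sign. Alternating diagrams are homogeneous \cite{Cro89}. For a homogeneous diagram of $K$, the bounds of \cite[Theorem 5]{Lew14} coincide and give
\begin{equation}\label{homogeneous}
\nu(K)=\sum_B\sign(B)\,b_1(B)
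\end{equation}
for every slice-torus invariant $\nu$. On alternating knots, $\nu=-\sigma$ \cite{Lew14}.

\subsection{Algebraic concordance}

Seifert forms $V,V'$ are algebraically concordant if $V\oplus-V'$ has a metabolizer, that is, a half-dimensional rational subspace on which it vanishes. Put $x\cdot x'=x^T(V-V^T)x'$ and $Z=(V-V^T)^{-1}V$. Then $x^TVx'=x\cdot Zx'$, and the adjoint of $Z$ is $1-Z$. Call $V$ \emph{anisotropic} if no nonzero $Z$-invariant rational subspace is isotropic for $x\cdot x'$. The next lemma is standard; compare \cite{Lev69}.

\begin{lem}\label{reduced}
The algebraic concordance class of $K$ contains an anisotropic Seifert form $V^\circ$. Its Alexander polynomial is $\Delta^\circ_K$, and the multiplicity of $t<0$ as a root of $\Delta_K^\circ$ equals $\eta_t(V^\circ)$ and is at most $\eta_t(K)$.
\end{lem}

\begin{proof}
We have $V-tV^T=(V-V^T)((1-t)Z+t)$. So $\eta_t$ and the multiplicity of the root $t$ are the geometric and algebraic multiplicities of the eigenvalue $t/(t-1)$ of $Z$.

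If $N$ is invariant and isotropic, then $N^\perp$ is invariant, and $V$ induces a Seifert form $V'$ on the quotient of the lattices of integer points of $N^\perp$ and $N$. The diagonal copy of $N^\perp$ is a metabolizer of $V\oplus-V'$. Passing to this subquotient increases neither kind of multiplicity. Repeating, we reach an anisotropic $V^\circ$. There $Z$ is semisimple, because $N\cap N^\perp=0$ for each invariant $N$.

Finally, a metabolizer of the difference of two anisotropic forms is invariant and meets both summands trivially. It is therefore the graph of an isomorphism intertwining the two operators $Z$. So the Alexander polynomial of $V^\circ$ depends only on the class, and it divides that of every form in the class.
\end{proof}

Throughout we write
\[
u=(1-t)(1-t^{-1})=2-t-t^{-1},\qquad S=\{f\in\Z[u]: f(0)=1\}.
\]
The half-line $t<0$ corresponds to $u\ge4$, and $t=-1$ to $u=4$. Let $W$ be the Witt group of hermitian forms over $\Q(t)$, with involution $t\mapsto t^{-1}$. Let $w(K)\in W$ be the class of
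\[
H=(1-t)V+(1-t^{-1})V^T .
\]
Then $w$ is an injective homomorphism on the algebraic concordance group \cite{Lev69,Lit84}, and $\sigma(K)$ is the signature of $w(K)$ near $t=-1$. The classes of alternating knots form a subgroup $\Walt$, since connected sums and mirror images of alternating knots are alternating.

For nonzero $f\in\Q(u)$ put $[f]=\langle f\rangle-\langle1\rangle\in W$. This class does not change when $f$ is multiplied by a \emph{norm} $h(t)h(t^{-1})$, where $0\ne h\in\Q(t)$. We will use the norms
\begin{equation}\label{norms}
1+6u=(3-2t)(3-2t^{-1}),\qquad 1+4u-u^2=(t^2+t-1)(t^{-2}+t^{-1}-1).
\end{equation}

Suppose that $K_+$ and $K_-$ differ at one crossing, which is positive in $K_+$. They have Seifert matrices with $V_+=V_--e_1e_1^T$, so their nullities $\eta_t$ differ by at most one. Border $H_-$ by the column $(1-t)e_1$, its conjugate transpose, and the diagonal entry $1$. Splitting off either diagonal block gives $H_+\oplus\langle1\rangle\cong H_-\oplus\langle\det H_+/\det H_-\rangle$. Hence, as in \cite{KL05},
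\begin{equation}\label{crossing}
w(K_+)-w(K_-)=[\Delta_{K_+}/\Delta_{K_-}]=[\Delta_{K_-}/\Delta_{K_+}].
\end{equation}

\subsection{Tangles}

Our tangles consist of two arcs, entering at NW and SE and leaving at NE and SW. A tangle is \emph{horizontal} if NW is joined to NE, and \emph{vertical} otherwise. We form the sum $T+T'$ only when at least one summand is horizontal, so that no closed component appears. The tangle $-T$ is obtained by switching all crossings, and $1/T$ by reflecting the diagram in the NW--SE diagonal. The closure $T^N$ joins NW to NE and SW to SE, and $T^D$ is the other closure.

Let $\nabla(z)$ be the Conway polynomial and substitute $z=iy$, so that $y^2=u$. The \emph{fraction} of $T$ is
\[
F(T)=\frac{\nabla(T^N)}{i\,\nabla(T^D)}.
\]
If $T$ is horizontal, then $T^D$ is a knot and $F(T)\in y\,\Q(u)$. By Conway's skein theory \cite{Con70}, the polynomial of a link containing $T$ depends linearly on $(\nabla(T^N),\nabla(T^D))$, and
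\begin{gather*}
\nabla((T+T')^D)=\nabla(T^D)\nabla(T'^D),\\
F(T+T')=F(T)+F(T'),\qquad F(-T)=-F(T),\qquad F(1/T)=1/F(T).
\end{gather*}

Color a tangle diagram like a checkerboard, with the top and bottom regions shaded. Call it a \emph{plus} diagram if at every crossing the $A$-smoothing merges the shaded corners, and a \emph{minus} diagram if its mirror image is plus. Such diagrams have alternating closures. Plus diagrams are preserved by sums and by $T\mapsto1/T$. Let $T_n$ be the plus diagram with $n$ horizontal half twists; for odd $n$ we use it only as an unoriented diagram. The crossings of $T_{2n}$ are positive, and $F(T_{2n})=ny$.

Let $\mathcal H$ be the set of fractions of horizontal plus tangles. Let $\mathcal V=\{1/F:0\ne F\in\mathcal H\}$ be the set of finite fractions of vertical plus tangles. Then
\[
0,y\in\mathcal H,\qquad \mathcal H+\mathcal H\subset\mathcal H,\qquad \mathcal H+\mathcal V\subset\mathcal V .
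\]

\section{Main results}

We begin with the lower bound.

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $t<0$ and a diagram $D$ of $K$, which we may assume has a crossing. For $v>0$, multiply the label of each corner by $v^d$, where $d$ is the contribution of that corner to $\delta$. The resulting matrix $M(t,v)$ is real analytic in $v$ and has nullity $\eta_t(K)$ at $v=1$. So its determinant vanishes to order at least $\eta_t(K)$ at $v=1$. On the other hand,
\[
\det M(t,v)=\pm t^k\sum_x|t|^{a(x)}(-v)^{\delta(x)} .
\]
Terms with the same power of $v$ have the same sign. Thus this is a nonzero Laurent polynomial in $v$ of span $g_T(D)$, and it vanishes to order at most $g_T(D)$ at $v=1$. This proves $\eta_t(K)\le g_T(K)$. Lemma \ref{reduced} and \eqref{jkk} give the second assertion.
\end{proof}

We turn to the construction behind Theorem \ref{optimal}.

\begin{defn}
For an integer $a\ge1$ let
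\[
\mathcal A_a=\Bigl\{\pm\frac1{v+ay}: v\in\mathcal V\Bigr\},
\]
so that $\mathcal A_1\supset\mathcal A_2\supset\cdots$. An \emph{atom} is a function $F/y\in\Q(u)$ with $F\in\mathcal A_2$. The negative of an atom is an atom, so the finite sums of atoms form a group $U$.
\end{defn}

Each element of $\mathcal A_1$ is the fraction of a horizontal tangle $\pm(1/(P+T_2))$, where $P$ is a vertical plus tangle. The first part of the next lemma is the usual move that makes a rational tangle alternating. The second rests on Hua's identity, which expresses a product through sums and inverses.

\begin{lem}\label{hua}
\begin{enumerate}
\item If $P$ is a plus tangle and $X=\pm(1/(P+T_2))$, then $X+T_2$ is isotopic to a plus tangle. In particular $y+F\in\mathcal H$ for all $F\in\mathcal A_1$.
\item If $F\in\mathcal A_3$ and $x$ is an atom, then $F^2x$ is a sum of two atoms.
\end{enumerate}
\end{lem}

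\begin{proof}
(1) Only the negative sign needs an argument. In that case $X$ consists of $Q=-(1/(P+T_1))$ with one minus crossing beneath it. Add another minus crossing at the bottom of $X+T_1$. The three crossings outside $Q$ then form a half twist on the strands leaving $Q$ at NE, SE and SW. Turning $Q$ over about the NW--SE diagonal undoes this half twist and leaves $-(1/Q)=P+T_1$. Hence $X+T_1$ is isotopic to $P+T_1$ with one plus crossing beneath it, which is a plus diagram. Now add $T_1$.

(2) Let $E\in\mathcal A_{a+1}$ and $E'\in\mathcal A_1$. Then $1/E+E'=\pm(v+(y\pm E')+ay)$ for some $v\in\mathcal V$, and $y\pm E'\in\mathcal H$ by (1). So $1/(1/E+E')\in\mathcal A_a$. Put $G=yx\in\mathcal A_2$ and apply this twice:
\[
G'=\frac1{1/G+F}\in\mathcal A_1,\qquad F+F^2G=\frac1{1/F-G'}\in\mathcal A_2 .
\]
Therefore $F^2x=(F+F^2G)/y-F/y$ is a sum of two atoms.
\end{proof}

\begin{lem}\label{closing}
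Let $\phi=1+\epsilon u(N+x)$, where $\epsilon=\pm1$, $N$ is a positive integer, and $x$ is a sum of $k$ atoms.
\begin{enumerate}
\item If $\epsilon=1$ and $N\ge k$, then $[\phi]\in\Walt$.
\item In all cases there is a knot $J$ with $\dalt(J)\le1$ and $w(J)\equiv-\epsilon[\phi]$ modulo $\Walt$, such that $\nu(J)+\sigma(J)=1-\epsilon\sign\phi(4)$ for every slice-torus invariant $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $yx=\sum_{l=1}^kF(X_l)$ with horizontal tangles $X_l=\pm(1/(P_l+T_2))$ as above. Let $R=\epsilon(1/T_2)$. This tangle is vertical, its crossings have sign $-\epsilon$, and $\nabla(R^D)=\epsilon y/i$. Let $T$ be a sum, in any order, of $R$, the $X_l$, and $N$ copies of $T_2$. Put $J=T^N$.

Changing one crossing of $R$ turns $J$ into the alternating knot $A=X_1^D\#\cdots\#X_k^D$. Moreover
\[
\frac{\nabla(J)}{\nabla(A)}=iF(T)\nabla(R^D)=\epsilon y\Bigl(\frac\epsilon y+Ny+yx\Bigr)=\phi .
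\]
In particular $\phi(4)$ is finite and nonzero. By \eqref{crossing},
\begin{equation}\label{wJ}
w(J)=w(A)-\epsilon[\phi],\qquad \sigma(J)=\sigma(A)+\epsilon-\epsilon\sign\phi(4).
\end{equation}

For (1), place a copy of $T_2$ directly after each $X_l$. Then $J$ is alternating by Lemma \ref{hua}(1), and the claim follows from \eqref{wJ}.

For (2), put $T_{2N}$ first, then the other plus summands, and then the minus summands. If there are no minus summands, the diagram is alternating. Otherwise we use the encircling move of \cite{AK10,AL17}. Draw a circle $\gamma$ around the minus summands. It meets four non-alternating edges, which in turn join two overpasses and two underpasses. Let $\gamma$ pass under the former and over the latter, so that the new diagram is alternating. Smooth one of the two undercrossings of $\gamma$; the diagram remains alternating. If we now change the other undercrossing, what is left of $\gamma$ becomes an overpass, and retracting it returns our diagram of $J$. So $\dalt(J)\le1$.

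It remains to compute $\nu(J)$. The oriented resolution of $R$ or of $X_l$ has two horizontal arcs, and that of $T_{2N}$ has two vertical arcs. In $T^N$ all these arcs join into a single Seifert circle. Hence the Seifert graph of $T^N$ is a one-point union of a positive cycle of length $2N$, a cycle of length $2$ and sign $-\epsilon$, and the Seifert graphs of the alternating diagrams $X_l^D$. The diagram is homogeneous, and \eqref{homogeneous} gives $\nu(J)=1-\epsilon+\nu(A)$. Add this to the formula for $\sigma(J)$ and use $\nu(A)=-\sigma(A)$.
\end{proof}

Next we show that every $f\in S$ takes the shape required in Lemma \ref{closing} after multiplication by a norm. Put
\[
\xi=\frac1{1+6u},\qquad \kappa=u\xi^2,\qquad\text{so that}\qquad u\xi=\frac{1-\xi}6,\qquad \xi^2=\xi-6\kappa .
\]
Since $y\xi=1/(1/y+6y)\in\mathcal A_6$, the function $\xi$ is an atom and $\kappa$ is the square of an element of $\mathcal A_3$. If $f\in S$ has degree $n$, then $f_1=f\xi^n$ lies in $\Q[\xi]$. Its constant term as a polynomial in $\xi$ is $6^{-n}$ times the leading coefficient of $f$.

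\begin{lem}\label{arithmetic}
We have $\xi\,\Z[\xi,\kappa]\subset U$. Let $f\in S$ have degree $n\ge1$, let $h\in\Q[\xi]$ and $M\in\Z$, and put
\[
\phi=f_1\cdot\bigl(\xi^n+M(1-t)h\bigr)\bigl(\xi^n+M(1-t^{-1})h\bigr).
\]
Then $[\phi]=[f]$, and for some $x_0\in U$ depending only on $f$,
\begin{equation}\label{expansion}
\frac{\phi-1}u=x_0+Mf_1\xi^nh+M^2f_1h^2 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{hua}(2), $\kappa U\subset U$. The function $\xi'=1/(1+7u)$ is also an atom. From $u\xi\xi'=\xi-\xi'$ and $\xi\xi'=7\xi'-6\xi$ we get
\[
\xi^2=\kappa\xi'+7\xi'-6\xi\in U .
\]
Hence $\xi\,\Z[\xi,\kappa]=\Z[\kappa]\xi+\Z[\kappa]\xi^2\subset U$.

The last two factors of $\phi$ equal $1$ at $t=1$, so they are nonzero. Since $\xi$ is a norm by \eqref{norms}, we get $[\phi]=[f]$. Expanding gives \eqref{expansion} with
\[
x_0=\frac{f\xi^{3n}-1}u=\frac{f-1}u\,\xi^{3n}-6(\xi+\xi^2+\dots+\xi^{3n}).
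\]
This lies in $\xi\,\Z[\xi,\kappa]$, because $u^l\xi^{3n}=\kappa^l\xi^{3n-2l}$ for $0\le l<n$.
\end{proof}

\begin{lem}\label{blocks}
Let $f\in S$ with $f(4)>0$, and let $e\in\{0,1\}$. There is a knot $J$ with $\dalt(J)\le1$ and $w(J)\equiv[f]$ modulo $\Walt$, such that $\nu(J)+\sigma(J)=2e$ for all slice-torus invariants $\nu$.
\end{lem}

\begin{proof}
Let $\epsilon=1-2e$. Both norms in \eqref{norms} lie in $S$ and are positive at $u=4$. Multiplying by one of them, we may assume that $f$ is nonconstant and that its leading coefficient has sign $\epsilon$. Apply Lemma \ref{arithmetic} with $h=1$ and with $M>0$ such that $Mf_1\in\Z[\xi]$. The right side of \eqref{expansion} is then an integer of sign $\epsilon$ plus an element of $U$, and $\phi(4)>0$. Lemma \ref{closing}(2) gives a knot with $w\equiv-\epsilon[f]$ and $\nu+\sigma=2e$. Take this knot if $e=1$, and its mirror image if $e=0$.
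\end{proof}

To use Lemma \ref{closing}(1) we must choose $h$ so that \eqref{expansion} involves few atoms. The geometric input is the following lemma. It is related to the study of zeros of Alexander polynomials of alternating links, for which see \cite{Ish18}. To our recollection Ishikawa has also announced that these zeros are dense in $\CC$; we do not use this.

\begin{lem}\label{unbounded}
Let $\alpha\in\CC$ with $\alpha\ne0$ and $\alpha\notin[4,\infty)$. Then there is $F\in\mathcal A_3$ such that $F^2\in\Q(u)$ has a pole at $u=\alpha$ or has absolute value greater than $2$ there.
\end{lem}

\begin{proof}
Choose $y_0$ with $y_0^2=\alpha$. Let $C\subset\CC$ be the closure of the set of values at $y_0$ of those $G\in\mathcal H$ that have no pole there. It suffices to show that $-3y_0\in C$. Indeed, we can then take $F=1/(G+\frac1{Ny}+3y)$ with $G(y_0)$ close to $-3y_0$ and $N$ large.

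The set $C$ contains $y_0$ and is closed under addition. Since $1/(G+\frac1{Ny})\in\mathcal H$ for all $N\ge1$, it is also closed under inverting nonzero elements. It is therefore closed under positive rational scaling, and so it is a closed convex cone. It also contains the finite values at $y_0$ of the elements of $\mathcal V$.

Suppose first that $0<\alpha<4$, and take $y_0=2\cos\vartheta$ with $0<\vartheta<\pi/2$. Starting from $T_2$ or $T_4$, iterate $T\mapsto T_2+(-(1/T))$. The resulting tangles are rational, with classical fraction greater than $1$, so they have plus diagrams. Write the value of $F(T)$ at $y_0$ as $\sin(\psi+\vartheta)/\sin\psi$. Each step adds $\vartheta$ to $\psi$. The two starting angles are $\vartheta$ and an angle in $(0,\vartheta)$, so at least one of the two sequences enters the open interval $(\pi-\vartheta,\pi)$. There the value is negative, and hence $-3y_0\in C$.

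Now suppose that $\alpha\notin[0,\infty)$. Write $y=q+q^{-1}$ and $r=q-q^{-1}$. Let $\Gamma$ be a connected plane directed graph in which incoming and outgoing edges alternate around every vertex. Define an operator on functions $x$ of its vertices by
\[
(Lx)_v=q\sum_{v\to v'}(x_v-x_{v'})+q^{-1}\sum_{v'\to v}(x_v-x_{v'}).
\]
The graph $\Gamma$ is the Tait graph of a positive alternating diagram whose Seifert circles bound the faces of $\Gamma$. The reduced Laplacian of $\Gamma$ is a Seifert matrix up to sign, and the Conway polynomial is $\det(iL)$ with the row and column of one vertex deleted; see \cite{MS03}.

For $m$ even and $n$ odd, form a directed cycle through vertices
\[
a,\ v_1,\dots,v_m,\ b,\ w_m,\dots,w_1
\]
in this order, joining consecutive ones by paths of length $n$. Regard it as the graph of shaded regions of a plus tangle with top region $a$ and bottom region $b$. This tangle is horizontal, because $(m+1)n$ is odd. Inside the cycle, insert for each $l$ a horizontal plus tangle $P_l$ as a rung, with top and bottom regions $v_l$ and $w_l$. The result is a horizontal plus tangle $T$.

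If $P_l=T_{2k}$, the rung consists of $2k$ parallel edges with alternating directions. It contributes $F(P_l)(x_{v_l}-x_{w_l})$ to $(Lx)_{v_l}$, and the negative of this to $(Lx)_{w_l}$. Define $L$ by the same rule for arbitrary rungs. Then $\nabla(T^N)$ and $\nabla(T^D)$, divided by $\prod_l\nabla(P_l^D)$, are the principal minors of $iL$ obtained by deleting $a$, and by deleting $a$ and $b$, respectively. Indeed, both sides are affine in each $F(P_l)$, and they agree whenever all rungs are $T_2$ or $T_4$. Consequently
\[
F(T)=(Lx)_b,\quad\text{where } x_a=0,\ x_b=1,\ \text{and } Lx=0\text{ at all other vertices}.
\]
This formula can be evaluated at any $q$ where the system has a unique solution.

Evaluate at $y_0$, choosing $|q|>1$. Use the same rung throughout, with a finite value $g\ne0,-r$. Consider one of the paths of length $n$, running from $v$ to $v'$. Its interior vertices can be eliminated, since their minor is $(q^n-q^{-n})/r\ne0$. The path then contributes
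\[
\frac{r}{1-q^{-2n}}(x_v-x_{v'})\ \text{ to }(Lx)_v,\qquad \frac{rq^{-2n}}{1-q^{-2n}}(x_{v'}-x_v)\ \text{ to }(Lx)_{v'} .
\]
Put $v_{m+1}=b$ and $w_0=a$. As $n\to\infty$, the system converges to
\[
r(x_{v_l}-x_{v_{l+1}})+g(x_{v_l}-x_{w_l})=0,\qquad r(x_{w_l}-x_{w_{l-1}})+g(x_{w_l}-x_{v_l})=0\qquad(1\le l\le m).
\]
These equations say that $I=r(x_{v_{l+1}}-x_{w_l})$ is independent of $l\in\{0,\dots,m\}$, and that $(r+g)(x_{v_l}-x_{w_l})=I$. Telescoping gives
\[
x_b-x_a=I\Bigl(\frac{m+1}r-\frac m{r+g}\Bigr)=I\,\frac{r+(m+1)g}{r(r+g)} .
\]
So for large $m$ the limiting system is nonsingular, and $F(T)(y_0)$ converges as $n\to\infty$ to
\[
I=\frac{r(r+g)}{r+(m+1)g}.
\]
This number lies in $C$. Multiplying by $m+1$ and letting $m\to\infty$, we find $r+r^2/g\in C$. By continuity this holds for every nonzero $g\in C$. Replace $g$ by $\lambda/g$ with $\lambda>0$, multiply by $\lambda$, and let $\lambda\to0$. We obtain $r^2C\subset C$.

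Since $r^2=\alpha-4\notin[0,\infty)$, the number $-1$ is a nonnegative combination of two consecutive powers of $r^2$. Hence $-3y_0\in C$.
\end{proof}

We can now carry out the main step.

\begin{lem}\label{mainlem}
If $f\in S$ is positive on $[4,\infty)$, then $[f]\in\Walt$.
\end{lem}

\begin{proof}
Let $U_\CC\subset\CC(u)$ be the complex span of the atoms. Give it the seminorm
\[
|x|_U=\inf\Bigl\{\sum|c_l| : x=\sum c_lx_l,\ c_l\in\CC,\ x_l\text{ atoms}\Bigr\}.
\]
Let $\mathcal E\subset\CC(u)$ be the unital $\CC$-algebra generated by the functions $F^2$ with $F\in\mathcal A_3$. By Lemma \ref{hua}(2) it acts on $U_\CC$ by bounded operators, and the operator seminorm satisfies $\|F^2\|_{\mathcal E}\le2$. In particular $\|\kappa\|_{\mathcal E}\le2$. Since $\xi^2=\xi-6\kappa$, the space $\mathcal B=\mathcal E+\mathcal E\xi$ is an algebra containing $\CC[\xi]$. Put
\[
\|b\|=\inf\{\|e_0\|_{\mathcal E}+4\|e_1\|_{\mathcal E}: b=e_0+e_1\xi,\ e_0,e_1\in\mathcal E\}.
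\]
This seminorm is submultiplicative, because $4+6\|\kappa\|_{\mathcal E}\le4^2$. Since $\xi,\xi^2\in U$, there is a constant $C_0$ such that
\begin{equation}\label{comparison}
|\xi b|_U\le C_0\|b\|\qquad(b\in\mathcal B).
\end{equation}

Let $\chi:\mathcal B\to\CC$ be a unital homomorphism with $|\chi(b)|\le\|b\|$ for all $b$. We claim that
\[
\chi(\xi)\in\Sigma:=[0,\tfrac1{25}]\cup\{1\}.
\]
If $\chi(\xi)\ne0$, write $\chi(\xi)=1/(1+6\alpha)$. For a polynomial $P(u)$ of degree at most $d$ we have $P\xi^d\in\CC[\xi]$ and $\chi(P\xi^d)=P(\alpha)\chi(\xi)^d$. Given $F\in\mathcal A_3$, write $F^2=P/Q$ in lowest terms. Applying $\chi$ to $Q\xi^dF^2=P\xi^d$ for large $d$ gives $Q(\alpha)\chi(F^2)=P(\alpha)$. So $F^2$ has no pole at $\alpha$, and its value there is $\chi(F^2)$, which has absolute value at most $2$. Lemma \ref{unbounded} forces $\alpha\in\{0\}\cup[4,\infty)$, proving the claim.

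Multiplying $f$ by $1+6u$, we may assume that its degree $n$ is positive. As a polynomial in $\xi$, the function $f_1=f\xi^n$ is positive on $\Sigma$. Indeed, on $(0,\frac1{25}]$ this is the hypothesis, at $0$ it is the positivity of the leading coefficient of $f$, and at $1$ it is $f(0)=1$. Choose a rational $c>\max_\Sigma f_1$ and put $\theta=1-f_1/c\in\Q[\xi]$. There is $\lambda<1$ with $0<\theta<\lambda$ on $\Sigma$. Gelfand's spectral radius formula, applied in the Hausdorff completion of $\mathcal B$, now gives
\[
\|\theta^l\|=O(\lambda^l).
\]
Let $\theta_0\in(0,\lambda)$ be the constant term of $\theta$, and write $\theta^l=\theta_0^l+\xi b_l$ with $b_l\in\Q[\xi]$. Then $b_l=b_1\sum_{k<l}\theta^k\theta_0^{l-1-k}$, so $\|b_l\|=O(l\lambda^l)$.

Let $h\in\Q[\xi]$ be the binomial series of $(1-\theta)^{-1/2}$, truncated after $\theta^d$. The coefficients of $h^2$ as a polynomial in $\theta$ lie in $[0,1]$, and they equal $1$ up to degree $d$. Therefore
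\[
f_1h^2=c(1-\theta)h^2=c\Bigl(1+\sum_{l=d+1}^{2d+1}\gamma_l\theta^l\Bigr),\qquad|\gamma_l|\le1 .
\]
It follows that $f_1h^2=c'+\xi b$ with $c'\in\Q$ and $b\in\Q[\xi]$, where $c'\to c$ and $\|b\|\to0$ as $d\to\infty$. By \eqref{comparison} we can fix $d$ so that $|\xi b|_U<c'$. Thus $\xi b=\sum c_lx_l$ for some atoms $x_l$, with $c'':=\sum|c_l|<c'$. This identity is a rational linear system in the $c_l$. Taking real parts and approximating, we may assume that the $c_l$ are rational.

Apply Lemma \ref{arithmetic} with this $h$. Let $M$ run through the positive multiples of a common denominator of $c'$, the $c_l$, and the coefficients of $f_1h\in\Q[\xi]$. Then
\[
\frac{\phi-1}u=M^2c'+\bigl(M^2\xi b+Mf_1\xi^nh+x_0\bigr).
\]
The bracket is a sum of at most $M^2c''+O(M)$ atoms. For large $M$ this is less than the integer $M^2c'$. So $[f]=[\phi]\in\Walt$ by Lemma \ref{closing}(1).
\end{proof}

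It remains to split $w(K)$ into pieces to which Lemmas \ref{blocks} and \ref{mainlem} apply.

\begin{lem}\label{diagonal}
Suppose that $\sigma(K)=0$ and $\beta(K)\le g$. Then
\[
w(K)=\sum_{l=1}^{n-g}\pm[f_l]+\sum_{l=n-g+1}^n[f_l]
\]
for some $n\ge g$ and $f_1,\dots,f_n\in S$, where $f_l(4)>0$ for all $l$, and $f_l$ is positive on $[4,\infty)$ for $l\le n-g$.
\end{lem}

\begin{proof}
We first normalize $H$ as in \cite{BF15}. In a symplectic basis, the form $V^\circ$ of Lemma \ref{reduced} is $\left(\begin{smallmatrix}B&C+I\\C^T&E\end{smallmatrix}\right)$ with $B,E$ symmetric. Divide the first block row of its hermitian matrix by $1-t$ and the first block column by $1-t^{-1}$. This gives
\[
\begin{pmatrix}B&(1-t^{-1})C+I\\(1-t)C^T+I&uE\end{pmatrix}.
\]
Add $g+1$ copies of $\langle1\rangle\oplus\langle-1\rangle$, and call the resulting $n\times n$ matrix $A$. It represents $w(K)$, and $A(t)$ has nullity at most $g$ for $t<0$. The matrix $A(-1)$ is nonsingular of signature $0$. The matrix $A(1)$ is odd and unimodular of signature $0$, so it is diagonalizable over $\Z$. We may thus assume that $A(1)=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$, where $\epsilon_l=\pm1$, $\sum\epsilon_l=0$, and the last $g$ signs are positive.

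We construct pairwise $A$-orthogonal vectors $a_l\in\Z[t^{\pm1}]^n$ with $a_l(1)=e_l$, such that $f_l=\epsilon_la_l^*Aa_l\in S$ has the stated positivity. This suffices, since then $w(K)=\sum\langle\epsilon_lf_l\rangle=\sum\epsilon_l[f_l]$.

Suppose that $a_1,\dots,a_k$ have been chosen. Their orthogonal complement $N\subset\Q[t^{\pm1}]^n$ is a free direct summand of rank $n-k$. Let $A'$ be the matrix of $\epsilon_{k+1}A$ in a basis of $N$. At every $t<0$ where $f_1\cdots f_k$ does not vanish, this basis and the $a_l$ evaluate to a basis of $\mathbb R^n$. At such $t$ the matrices $A'(t)$ and $A(t)$ have the same nullity. In particular $A'(-1)$ is nonsingular, and its signature is $\epsilon_{k+1}\sum_{l>k}\epsilon_l>-(n-k)$. So there is $e\in\Q^{n-k}$ with $e^TA'(-1)e>0$. If $k\ge n-g$, put $b=e$.

If $k<n-g$, then $A'$ has size greater than $g$, so $A'(t)\ne0$ for every $t<0$. As $A'(t)$ is singular for only finitely many $t$, we may perturb $e$ so that $e'=(e^TA')^T$ vanishes at no $t<0$. Then $m(t)=e^TA'e'$ is a sum of squares and is positive for $t<0$. For $b=e+\lambda t^{2p}e'$ we have
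\[
b^*A'b=\bigl(e^TA'e+\lambda^2e'^*A'e'\bigr)+\lambda\bigl(t^{2p}m(t)+t^{-2p}m(t^{-1})\bigr).
\]
Fix a rational $\lambda>0$ so small that the first bracket is positive near $t=-1$. The second bracket is positive for $t<0$, and for large $p$ the second term dominates outside that neighborhood. Thus $b^*A'b$ is a polynomial in $u$ that is positive on $[4,\infty)$.

In either case regard $b$ as an element of $N$. The vector
\[
a_0=f_1\cdots f_k\Bigl(e_{k+1}-\sum_{l=1}^k\frac{a_l^*Ae_{k+1}}{\epsilon_lf_l}\,a_l\Bigr)
\]
lies in $N\cap\Z[t^{\pm1}]^n$ and equals $e_{k+1}$ at $t=1$. Put $a_{k+1}=a_0+Mu^db$, where $d\ge1$ and the integer $M>0$ clears the denominators of $b$. Then
\[
f_{k+1}=p_0+Mu^dp_1+M^2u^{2d}\,b^*A'b,
\]
with $p_0,p_1\in\Q[u]$ independent of $M$ and $d$. Take $d$ at least as large as their degrees, and then take $M$ large. The last term dominates at $u=4$, and it dominates on all of $[4,\infty)$ if $k<n-g$. This completes the induction.
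\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Passing to mirror images, we may assume that $j\ge0$. Let $g=\max\{\beta(K),j\}$. Adding trefoils to $K$ makes its signature zero. This does not change $w(K)$ modulo $\Walt$, and by Lemma \ref{reduced} it does not increase $\beta$. Lemmas \ref{diagonal} and \ref{mainlem} therefore give $p_1,\dots,p_g\in S$ with $p_l(4)>0$ and
\[
w(K)\equiv[p_1]+\dots+[p_g]\pmod{\Walt}.
\]
Let $J_l$ be the knot given by Lemma \ref{blocks} for $p_l$, with $e=1$ if $l\le j$ and $e=0$ otherwise. Then $w(K)-\sum w(J_l)=w(A)$ for an alternating knot $A$. The knot
\[
K'=A\#J_1\#\cdots\#J_g
\]
is algebraically concordant to $K$. It satisfies $\dalt(K')\le g$, and $\nu(K')+\sigma(K')=2j$ for all slice-torus invariants $\nu$.

Theorem \ref{bound}, applied to $s$ and $-\sigma$, gives $g_T(K')\ge g$. For $t<0$ the nullity $\eta_t$ vanishes on alternating knots and changes by at most one under a crossing change. Hence $\alt(K')\ge\beta(K)$. The inequalities \eqref{distances} now finish the proof.
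\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Part (1) follows from Theorem \ref{bound} and the case $j=0$ of Theorem \ref{optimal}. For (2), take $K'$ with $2j=s(K)+\sigma(K)$. Then $K'$ has the same algebraic concordance class and the same $s$-invariant as $K$. A crossing change alters $\mu-\nu$ by at most $2$, so
\[
\tfrac12|\mu(K)-\nu(K)|=\tfrac12|\mu(K')-\nu(K')|\le\alt(K')=\max\{\beta(K),|j|\}\le g_T(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{qa}]
The knot Floer homology of a quasi-alternating knot lies in a single $\delta$-grading \cite{MO08}. So the nonzero coefficients of $\Delta(-t)$ all have the same sign, and $\beta=0$. This proves the first assertion.

Now let $\beta(K)=0$, and let $P$ be the pretzel knot $P(5,-3,2)$, one of the examples of \cite{JKK20}. It is quasi-alternating of Turaev genus one. By \cite{Lew14}, $s(P)=2$, while the normalized $\mathfrak{sl}_n$ invariant satisfies $\nu_n(P)\in\{0,\frac2{n-1}\}$ for $n\ge3$. By Corollary \ref{consequences}(1) there is an alternating knot $A$ with $w(A)=w(K)-g\,w(P)$. Let $L$ be an algebraically slice twist knot of infinite concordance order \cite{Jia81}. The knots
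\[
K_m=A\#(\#^gP)\#(\#^mL),\qquad m\ge0,
\]
are quasi-alternating, algebraically concordant to $K$, and pairwise non-concordant. By subadditivity, $g_T(K_m)\le g$. Since $A$ and $L$ are alternating, \eqref{jkk} applied to $s$ and $\nu_n$ shows that every knot smoothly concordant to $K_m$ has Turaev genus at least $g-\frac g{n-1}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
The argument is modeled on the polynomial splitting of \cite{KK08}. Let $\mathcal M(K)$ be the rational Alexander module with its nonsingular Blanchfield form. Each $x\in\mathcal M(K)$ determines a metabelian von Neumann invariant $\rho(K,x)\in\mathbb R$. We use the following properties.
\begin{itemize}
\item If $K$ is topologically slice, then $\rho(K,\cdot)$ vanishes on a submodule $P=P^\perp$ \cite[Theorem 4.6]{COT03}.
\item We have $\rho(K\#K',(x,x'))=\rho(K,x)+\rho(K',x')$, and $\rho(K,0)$ is the average of the Levine--Tristram signature \cite{COT04,KK08}.
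\item Let $\gamma$ be an unknot having linking number zero with a knot $R$. The satellite $R(\gamma,J)$ with axis $\gamma$ and companion $J$ has the Blanchfield form of $R$. If $x$ pairs nontrivially with $\gamma$, then $\rho(R(\gamma,J),x)=\rho(R,x)+\rho(J,0)$ \cite[Proposition 3.2]{COT04}.
\item For a fixed knot $R$, the function $\rho(R,\cdot)$ is bounded \cite{CG85}.
\end{itemize}

The irreducible polynomial $p=t^2+t-1$ has a negative root $t_0$. Let $R$ be a slice knot with Alexander polynomial $p(t)p(t^{-1})$ \cite{Ter59}. This polynomial is squarefree, so $\mathcal M(R)$ is cyclic, and we choose $\gamma$ to represent a generator. Choose $J$ with $\rho(J,0)>\sup|\rho(R,\cdot)|$, and put $K=\#^gR(\gamma,J)$. Then $K$ is algebraically slice, and $\rho(K,x)>0$ for all $x\ne0$.

Let $K'$ be topologically concordant to $K$. Choose $P=P^\perp\subset\mathcal M(K)\oplus\mathcal M(-K')$ on which $\rho$ vanishes. As $\rho(-K',0)=0$, we have $P\cap\mathcal M(K)=0$. So $P$ embeds in $\mathcal M(-K')$. Moreover $P$ projects onto $\mathcal M(K)$, since an element of $\mathcal M(K)$ orthogonal to the image lies in $P^\perp=P$. Thus $\mathcal M(K)$ is a subquotient of $\mathcal M(-K')$. The $p$-primary part of $\mathcal M(K)$ needs $g$ generators over the principal ideal domain $\Q[t^{\pm1}]$, so that of $\mathcal M(-K')$ needs at least $g$. This says that $\eta_{t_0}(K')\ge g$, and Theorem \ref{bound} gives $g_T(K')\ge g$.
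\end{proof}

\begin{rem}
We have not determined the least Turaev genus in a general smooth or topological concordance class. We also do not know whether Corollary \ref{consequences}(2) holds for arbitrary smooth concordance invariants $\mu,\nu$ that agree on alternating knots and satisfy the crossing change condition. This would follow if every knot $K$ were joined to an alternating knot by an immersed concordance with at most $g_T(K)$ double points; compare \cite{FLZ17}.
\end{rem}

\end{document}
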